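\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hL}{\widehat{\Lambda}}
\allowdisplaybreaks

\begin{document}

\title[Partitions given by multiple power sums]{Asymptotic enumeration and localization of integer partitions given by multiple power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

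\begin{abstract}
We count the integer partitions for which several power sums of the parts are prescribed, in the regime where the associated maximum entropy problem has no solution. This answers a question of McKinley, Michelen and Perkins. First, we obtain an asymptotic formula with relative error $o(1)$ for every set of exponents and every feasible vector of moments. If $k$ is the largest exponent, then the usual term of order $\sqrt n$ in the exponential is corrected by a polynomial in $n^{1/(2k)}$. Second, we show that in this regime a typical partition consists of a deterministic limit shape and exactly one giant part, which has Gaussian fluctuations. We also locate the window in which the giant part appears, and show that it appears by a jump.
\end{abstract}

\subjclass[2020]{05A17, 11P82, 60F10, 82B26}
\keywords{Integer partitions, maximum entropy, microcanonical ensemble, local limit theorem, phase transition, localization}

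\maketitle

\section{Introduction}

\subsection{Motivation}
A uniformly random partition of $n$ is a microcanonical ensemble: the parts are the energies of indistinguishable particles, and the total energy is fixed. If the constraint is replaced by a Boltzmann weight, the multiplicities of the parts become independent geometric random variables. Comparing the two ensembles explains the Hardy--Ramanujan formula \cite{hr} and gives the limit shape of the Young diagram \cite{fr,ve}.

The same questions can be asked under several constraints. Let $J$ be a finite set of non-negative integers containing a positive one. For $\bN=(N_j)_{j\in J}$, let $p(\bN)$ be the number of partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, with any number of parts, such that
\begin{align}\label{constraint}
\sum_i\lambda_i^j=N_j\qquad (j\in J).
\end{align}
The cases $J=\{k\}$ and $J=\{0,1\}$ go back to Wright \cite{wr} and Szekeres \cite{sz}. For $J=\{1,2\}$, after transposing the diagram, $p(\bN)$ is the number of conjugacy classes of nilpotent complex $N_1\times N_1$ matrices that have dimension $N_1^2-N_2$.

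The natural scaling is $N_j\approx\alpha_jn^{(j+1)/2}$, under which parts have size of order $\sqrt n$. Suppose that the parts close to $x\sqrt n$ have average multiplicity $f(x)$. The entropy of the geometric distribution with mean $\eta$ is $G(\eta)=(\eta+1)\log(\eta+1)-\eta\log\eta$, so one expects $n^{-1/2}\log p(\bN)$ to converge to
\begin{align}\label{maxent}
\sup\Big\{\int_0^\infty G(f(x))\,dx\ \Big|\ f\ge0,\ \int_0^\infty x^jf(x)\,dx=\alpha_j\ \text{ for } j\in J\Big\}.
\end{align}
McKinley, Michelen and Perkins \cite[Theorem 1]{mmp} proved an asymptotic formula for $p(\bN)$ with this growth rate. They assume that the moment conditions are met by a function $f(x)=(\exp(\sum_j\beta_jx^j)-1)^{-1}$ with all $\beta_j\neq0$, which is then the maximizer.

This assumption is a real restriction once $J$ contains two positive integers. For example, if $J=\{1,2\}$ and $\alpha_1=1$, then \eqref{maxent} has no maximizer for any $\alpha_2>12\sqrt6\,\zeta(3)/\pi^3\approx1.14$. Question 1 of \cite{mmp} asks for the asymptotics of $p(\bN)$ when the moment conditions are feasible but no maximizer exists. In this paper we answer that question for all $J$ and all such $\alpha$.

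\subsection{Previous works and our contributions}
To our knowledge, even the limit of $n^{-1/2}\log p(\bN)$ has not been determined in this regime. For the Shannon entropy, the non-existence of maximizers was analyzed by Junk \cite{ju}. Its probabilistic meaning was found for continuous variables by Chatterjee \cite{ch} and, in the physics literature, by Szavits-Nossan, Evans and Majumdar \cite{sem}: one coordinate becomes very large.

Our starting point is the work of Nam \cite{nam} on continuous variables under several approximate constraints with unbounded observables. Its key idea is that the fastest growing observable controls all the others. Hence only its constraint can be lost in the limit, and the correct variational problem is obtained by relaxing this one equality to an inequality. The discrepancy is then carried by a single coordinate. We show that the same mechanism governs \eqref{constraint}.

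The first contribution is an asymptotic formula for $p(\bN)$ (Theorem \ref{thm count}). It needs much more precision than a large deviation principle. With $k=\max J$, the giant part has size of order $n^{(k+1)/(2k)}$, and its effect on $\log p(\bN)$ is $o(\sqrt n)$. However, it can change the lower power sums by much more than their standard deviations, so the rest of the partition has to adjust to it. The adjusted Boltzmann weight has a negative leading coefficient and is not summable. We handle this by truncating the weight, and by an inequality showing that it is always cheaper to merge large parts.

The second contribution is a description of the typical partition (Theorem \ref{thm shape}) and of the onset of localization (Theorem \ref{thm onset}).

Several ingredients are borrowed. Counting through independent geometric variables and a local limit theorem is the method of \cite{fr,mmp}. We need a version of that local limit theorem which is uniform over truncated weights, and we prove it by elementary Weyl differencing. For one-dimensional sums of independent stretched exponential variables, a single big jump with a power series correction, and the competition between the jump and Gaussian fluctuations, go back to Nagaev \cite{na}. Our proofs do not use the theorems of these papers.

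\subsection{Organization of the paper}
Section \ref{s2} contains the main theorems. In Section \ref{s3} we solve the relaxed variational problem, prove the local limit theorem, and treat the case where a maximizer exists. In Section \ref{s4} we treat the case where it does not. Section \ref{s5} gives examples, and two auxiliary lemmas are proved in the appendix.

Throughout, $k=\max J$, $j_*=\min J$ and $r=|J|$. The standard basis of $\R^J$ is $(e_j)_{j\in J}$, and
\begin{align*}
\bv(x)=(x^j)_{j\in J},\qquad P_\theta(x)=\theta\cdot\bv(x),\qquad \ell(u)=-\log(1-e^{-u}),\qquad L=\sqrt n .
\end{align*}
Coordinate indices range over $J$, and integrals without limits are over $(0,\infty)$. The letters $c,C$ denote positive constants that do not depend on $n$, and $n$ is always assumed to be large.

\section{Main results}\label{s2}

Let $\cL\subset\Z^J$ be the lattice generated by $\bv(1),\bv(2),\dots$. It has finite index $q_J$ in $\Z^J$, and $p(\bN)=0$ for $\bN\notin\cL$. Its dual lattice $\cL^*$ consists of those $t$ for which $P_t$ is integer-valued. Thus $\cL$ is the set $\mathsf{NT}$ of \cite{mmp}, and $q_J$ is their $|\mathcal Q_J|$.

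Call $\alpha\in(0,\infty)^J$ \emph{feasible} if some measurable $f\ge0$ satisfies the moment conditions in \eqref{maxent}. We fix a feasible $\alpha$ for the rest of the paper.

\begin{assumption}\label{ass}
The vector $\bN=\bN(n)$ belongs to $\cL$, and $N_j=\alpha_jn^{(j+1)/2}+O(1)$ for all $j\in J$.
\end{assumption}

This includes the choice $N_j=\lfloor\alpha_jn^{(j+1)/2}\rfloor$ of \cite{mmp}, along those $n$ for which it lies in $\cL$. We first identify the variational problem that replaces \eqref{maxent}.

\begin{theorem}\label{thm var}
There is a unique $\beta\in\R^J$ such that $P:=P_\beta$ is positive on $(0,\infty)$ and $f_*:=(e^P-1)^{-1}$ satisfies
\begin{align}\label{kkt}
\int x^jf_*=\alpha_j\quad(j<k),\qquad \Delta:=\alpha_k-\int x^kf_*\ge0,\qquad \beta_k\Delta=0 .
\end{align}
We have $\beta_{j_*}>0$, and the degree $m$ of $P$ is at least $1$. The function $f_*$ is the unique maximizer of $\int G(f)$ over
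\begin{align}\label{relaxed}
\Big\{f\ge0\ \Big|\ \int x^jf=\alpha_j\ (j<k),\ \int x^kf\le\alpha_k\Big\},
\end{align}
and the maximum is $M:=\beta\cdot\alpha+\int\ell(P)$. The supremum \eqref{maxent} also equals $M$, and it is attained if and only if $\Delta=0$.
\end{theorem}

So the question of \cite{mmp} concerns exactly the case $\Delta>0$. The following quantities appear in both cases.

\begin{definition}\label{def1}
Let $\Sigma$ be the positive definite matrix with entries $\Sigma_{ij}=\int x^{i+j}\ell''(P(x))\,dx$, and let $\tau=((\Sigma^{-1})_{kk})^{-1/2}$. Put $K=\beta_{j_*}^{1/2}$ if $j_*\ge1$, and $K=(1-e^{-\beta_0})^{1/2}$ if $j_*=0$. Define
\begin{align*}
\mathcal Z_n=\frac{q_JK}{(2\pi)^{(r+j_*)/2}\sqrt{\det\Sigma}}\;n^{-\frac{r+j_*}4-\frac12\sum_{j\in J}j}\;\exp\big(M\sqrt n+\beta_0(N_0-\alpha_0\sqrt n)\big),
\end{align*}
where the term containing $\beta_0$ is omitted if $0\notin J$.
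\end{definition}

\begin{theorem}\label{thm fluid}
If $\Delta=0$ and Assumption \ref{ass} holds, then $p(\bN)\sim\mathcal Z_n$.
\end{theorem}

When all $\beta_j\ne0$, this is the formula of \cite[Theorem 1]{mmp}, except that we keep the bounded factor $e^{\beta_0(N_0-\alpha_0\sqrt n)}$ caused by rounding the number of parts. The theorem also covers vanishing coefficients, and in particular the phase boundary $\beta_k=\Delta=0$.

Now suppose that $\Delta>0$. Then $\beta_k=0$, so $1\le m\le k'$, where $k'$ is the second largest element of $J$. The integral $\int\ell(P_\theta)$ is not defined for $\theta_k<0$, but its Taylor coefficients at $\beta$ are finite. We therefore use, for any value of $\Delta$, the polynomial
\begin{align}\label{taylor}
\hL(\beta+\gamma)=\sum_{i=0}^{2k}\frac1{i!}\int P_\gamma(x)^i\,\ell^{(i)}(P(x))\,dx .
\end{align}
It satisfies $\nabla\hL(\beta)=\Delta e_k-\alpha$ and $\nabla^2\hL(\beta)=\Sigma$.

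\begin{definition}\label{def2}
For $\Delta>0$, consider the polynomial
\begin{align*}
S(\ve,\theta,z)=\theta\cdot\alpha+\hL(\theta)-\sum_{j\in J}\theta_j\,\ve^{k-j}z^j .
\end{align*}
The point $(\beta,\Delta^{1/k})$ is a non-degenerate critical point of $S(0,\cdot,\cdot)$ (see Lemma \ref{lem saddle}). Let $(\theta(\ve),z(\ve))$ be the analytic branch of critical points through it, and define $c_1,c_2,\dots$ by
\begin{align*}
S(\ve,\theta(\ve),z(\ve))=M+c_1\ve+c_2\ve^2+\cdots .
\end{align*}
Finally, let $\Sigma'$ be the matrix $\Sigma$ with row and column $k$ deleted, and put $\sigma=((\Sigma')^{-1})_{k'k'}$.
\end{definition}

Each $c_i$ is obtained from the integrals in \eqref{taylor} by finitely many algebraic operations. The next theorem is our main result.

\begin{theorem}\label{thm count}
If $\Delta>0$ and Assumption \ref{ass} holds, then
\begin{align}\label{main}
p(\bN)\sim\mathcal Z_n\cdot\frac{\sqrt{2\pi}\,\tau}{k\Delta^{1-1/k}}\;n^{\frac14+\frac1{2k}}\,\exp\Big(\sum_{i=1}^kc_i\,n^{\frac{k-i}{2k}}\Big).
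\end{align}
In particular,
\begin{align}\label{second}
\log p(\bN)=M\sqrt n-(1+o(1))\Big(\beta_m\Delta^{\frac mk}n^{\frac m{2k}}+\mathbf 1_{\{m<k'\}}\,\frac\sigma2\,\Delta^{\frac{2k'}k}n^{\frac{k'}k-\frac12}\Big).
\end{align}
\end{theorem}

Theorems \ref{thm fluid} and \ref{thm count} together give the asymptotics of $p(\bN)$ for every feasible $\alpha$. In \eqref{second}, the first correction is the Boltzmann weight of the giant part. The second is the cost of deforming the other parts to make room for it, and it dominates when $2k'-k>m$ (see Section \ref{s52}).

We next describe a partition $\lambda$ chosen uniformly among the solutions of \eqref{constraint}.

\begin{theorem}\label{thm shape}
Under Assumption \ref{ass}, for every $t>0$,
\begin{align}\label{shape}
n^{-1/2}\,\#\{i:\lambda_i\ge t\sqrt n\}\to\int_t^\infty f_*\qquad\text{in probability.}
\end{align}
With probability tending to one, the number of parts larger than $\sqrt n(\log \sqrt n)^2$ is zero if $\Delta=0$ and one if $\Delta>0$. In the latter case,
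\begin{align}\label{clt}
\frac{\lambda_1-n^{\frac{k+1}{2k}}\,z(n^{-\frac1{2k}})}{n^{\frac14+\frac1{2k}}}\ \Rightarrow\ \mathcal N\Big(0,\frac{\tau^2}{k^2\Delta^{2-2/k}}\Big).
\end{align}
\end{theorem}

For $\Delta>0$, the limit shape does not depend on the excess in $N_k$. The whole excess is carried by the largest part, since $\lambda_1^k/n^{(k+1)/2}\to\Delta$.

It remains to see how the giant part appears when the phase boundary is crossed. Suppose that $\beta_k=\Delta=0$, and put
\begin{align*}
\kappa=\frac mk,\qquad R=L^{\frac1{2k-m}},\qquad s_c=\big(2(1-\kappa)\tau^2\beta_m\big)^{\frac1{2-\kappa}},\qquad\delta_c=\frac{2-\kappa}{2(1-\kappa)}\,s_c .
\end{align*}

\begin{theorem}\label{thm onset}
Let $\beta_k=\Delta=0$ and $\delta\ge0$. Suppose that $\bN\in\cL$, that $N_j=\alpha_jL^{j+1}+O(1)$ for $j<k$, and that $N_k=\alpha_kL^{k+1}+(\delta+o(1))(LR)^k$. Then
\begin{align*}
\log p(\bN)=ML-\Big(\min_{s\ge0}\Theta(s)+o(1)\Big)R^m,\qquad \Theta(s):=\beta_ms^\kappa+\frac{(\delta-s)^2}{2\tau^2}.
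\end{align*}
If $\delta\ne\delta_c$, then $\Theta$ has a unique minimizer $s(\delta)$, and $(\lambda_1,\lambda_2)/(LR)\to(s(\delta)^{1/k},0)$ in probability. We have $s(\delta)=0$ for $\delta<\delta_c$, and $s(\delta)>s_c>0$ for $\delta>\delta_c$.
\end{theorem}

\section{Maximum entropy and equivalence of ensembles results}\label{s3}

In Section \ref{s31} we prove Theorem \ref{thm var}. In Sections \ref{s32} and \ref{s33} we introduce a truncated grand canonical ensemble and prove a local limit theorem for it. In Section \ref{s34} we deduce Theorem \ref{thm fluid}.

\subsection{Proof of Theorem \ref{thm var}}\label{s31}

\begin{proof}
Step 1. The dual problem. Let $\mathcal C$ be the closed cone of those $\theta$ with $P_\theta\ge0$ on $(0,\infty)$. On $\mathcal C$ define $\Lambda(\theta)=\int\ell(P_\theta)\in[0,\infty]$, with $\ell(0)=\infty$. If $f$ satisfies the moment conditions, then $\theta\cdot\alpha=\int P_\theta f>0$ for $\theta\in\mathcal C\setminus\{0\}$. By compactness, $\theta\cdot\alpha\ge c|\theta|$ on $\mathcal C$. Moreover, $\Lambda$ is lower semicontinuous by Fatou's lemma, and $\Lambda(e_k)<\infty$. Hence $\theta\cdot\alpha+\Lambda(\theta)$ attains a finite minimum at some $\beta\in\mathcal C$. Since $\Lambda(\beta)<\infty$, the polynomial $P=P_\beta$ has degree $m\ge1$.

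For $\gamma\in\mathcal C$, the quotient $(\ell(P)-\ell(P+tP_\gamma))/t$ increases to $P_\gamma f_*$ as $t\downarrow0$, by convexity. So the minimality of $\beta$ gives
\begin{align}\label{onesided}
\int P_\gamma f_*\le\gamma\cdot\alpha\qquad(\gamma\in\mathcal C).
\end{align}
In particular $\Delta_j:=\alpha_j-\int x^jf_*\ge0$ for all $j$. If $P$ had a zero in $(0,\infty)$, then $f_*$ would not be integrable near it. If $\beta_{j_*}=0$, then $x^{j_*}f_*\ge c/x$ near $0$. Both are impossible, so
\begin{align}\label{lowerP}
P(x)\ge c\,(x^{j_*}+x^m)\qquad(x>0).
\end{align}

Step 2. Only the last constraint can be lost. If $j\le m$, then $x^j\le CP$ by \eqref{lowerP}. Thus $\beta+te_j\in\mathcal C$ for small $t$ of either sign, and differentiating under the integral gives $\Delta_j=0$. If $m<j<k$, then for each $\eta>0$ the polynomial $\eta x^k-x^j+C_\eta x^{j_*}$ is non-negative for a suitable $C_\eta$. By \eqref{onesided} and $\Delta_{j_*}=0$, we get $\Delta_j\le\eta\Delta_k$, and so $\Delta_j=0$. This proves \eqref{kkt}.

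Step 3. The relaxed problem. Let $\beta$ be any vector with $P_\beta>0$ that satisfies \eqref{kkt}. Then $P_\beta$ is not constant, so $\beta_k\ge0$ and $\Lambda(\beta)<\infty$. For $u>0$ and $\eta\ge0$ we have $G(\eta)\le u\eta+\ell(u)$, with equality exactly when $\eta=(e^u-1)^{-1}$. Hence every $f$ in \eqref{relaxed} satisfies
\begin{align*}
\int G(f)\le\int P_\beta f+\Lambda(\beta)\le\beta\cdot\alpha+\Lambda(\beta).
\end{align*}
Equality holds for $f=f_*$, because $\beta_k\Delta=0$, and for no other $f$. So $f_*$ is the unique maximizer, and $\beta$ is unique.

Step 4. The original problem. Choose bounded functions $\psi_j$ supported on $[1,2]$ with $\int x^i\psi_j=\mathbf 1_{\{i=j\}}$ for $i,j\in J$. Let $h_y$ be the multiple of $\mathbf 1_{[y,y+1]}$ with $\int x^kh_y=\Delta$, and put
\begin{align*}
f_y=f_*+h_y-\sum_{j<k}\Big(\int x^jh_y\Big)\psi_j .
\end{align*}
The last sum tends to zero uniformly as $y\to\infty$. So for large $y$, the function $f_y$ is non-negative and satisfies all the moment conditions. As $G$ is increasing and continuous, $\liminf_y\int G(f_y)\ge M$. Thus \eqref{maxent} equals $M$. By Step 3 it can only be attained at $f_*$, which is admissible exactly when $\Delta=0$.
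\end{proof}

\subsection{A truncated grand canonical ensemble}\label{s32}
Put $T=(\log L)^2$. We call a part \emph{small} if it is at most $TL$, and \emph{large} otherwise. Define
\begin{align*}
U_L=\{\theta\in\R^J:|\theta-\beta|\le L^{-1/(2k)}\},\qquad F(\theta)=\sum_{1\le a\le TL}\ell\big(P_\theta(a/L)\big).
\end{align*}
For $\theta\in U_L$ and $0<x\le T$, the bound \eqref{lowerP} gives $|P_\theta-P|\le CL^{-1/(2k)}T^kP$. Therefore
\begin{align}\label{compare}
\tfrac12P\le P_\theta\le2P\qquad\text{on }(0,T],
\end{align}
and $F$ is well defined on $U_L$, even where $\theta_k<0$.

\begin{lemma}\label{lem F}
For each $i\ge1$, the partial derivatives of $F$ of order $i$ are $O(L)$, uniformly on $U_L+\mathrm i\R^J$. Uniformly for $\theta\in U_L$,
\begin{gather}
F(\theta)-F(\beta)=L\big(\hL(\theta)-\hL(\beta)\big)+o(1),\label{F0}\\
\nabla F(\theta)=L\nabla\hL(\theta)+O(1),\qquad\nabla^2F(\theta)=L\Sigma+o(L).\label{F1}
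\end{gather}
\end{lemma}

\begin{proof}
From $\ell(w)=\sum_{s\ge1}e^{-sw}/s$ we get $|\ell^{(i)}(w)|\le C_iu^{-i}e^{-u/2}$ whenever $\operatorname{Re}w\ge u>0$. Also $|\bv(x)|\le C(1+x^k)P(x)$ by \eqref{lowerP}. By \eqref{compare}, the term with $a=xL$ thus contributes at most $C(1+x^k)^ie^{-cx^m}$ to a derivative of order $i$. This proves the first claim.

At $\theta=\beta$, such a derivative is a sum of the values at $x=a/L$ of a function $x^{j_1+\cdots+j_i}\ell^{(i)}(P(x))$. This function is smooth at $0$, because $u^i\ell^{(i)}(u)$ and $x^j/P(x)$ are. It decays exponentially together with its derivative, so it has bounded variation. Hence the sum equals $L$ times the integral, up to $O(1)$. In other words, the derivatives of $F$ and $L\hL$ at $\beta$ of orders $1,\dots,2k$ differ by $O(1)$. Taylor's formula and $L|\theta-\beta|^{2k}\le1$ now give \eqref{F0} and \eqref{F1}.
\end{proof}

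For a partition $\omega$, put $X(\omega)=\sum_i\bv(\omega_i/L)$. For $\mathbf M\in\Z^J$, put $\overline{\mathbf M}=(M_j/L^j)_{j\in J}$. Then \eqref{constraint} reads $X(\lambda)=\overline\bN$. For $\theta\in U_L$, define a probability measure on the partitions with only small parts by
\begin{align*}
\PP_\theta(\omega)=\exp\big(-\theta\cdot X(\omega)-F(\theta)\big).
\end{align*}
Under $\PP_\theta$, the multiplicities of the parts $a\le TL$ are independent geometric variables with ratios $q_a=e^{-P_\theta(a/L)}$, and $\E_\theta X=-\nabla F(\theta)$.

\subsection{A uniform local limit theorem}\label{s33}
Let $\varphi$ be the density of $\mathcal N(0,\Sigma)$, and put $V_L=\prod_{j\in J}L^{j+1/2}$.

\begin{proposition}\label{prop llt}
Uniformly for $\theta\in U_L$ and $\mathbf M\in\cL$,
\begin{align*}
V_L\,\PP_\theta(X=\overline{\mathbf M})=q_J\,\varphi(\xi)+o(1),\qquad\xi:=L^{-1/2}\big(\overline{\mathbf M}+\nabla F(\theta)\big).
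\end{align*}
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the Voronoi cell of $\cL^*$ at the origin for the norm $|t|_L=(\sum_jL^{2j}t_j^2)^{1/2}$. It is a fundamental domain of volume $1/q_J$. Let $\mathcal F_L$ be its image under the substitution $u_j=2\pi L^{j+1/2}t_j$. Fourier inversion on $\cL$ gives
\begin{align*}
V_L\,\PP_\theta(X=\overline{\mathbf M})=\frac{q_J}{(2\pi)^r}\int_{\mathcal F_L}\chi(u)e^{-\mathrm iu\cdot\xi}\,du,\qquad\chi(u)=\E_\theta\,e^{\mathrm iu\cdot(X-\E_\theta X)/\sqrt L}.
\end{align*}
The set $\mathcal F_L$ has volume $L^{O(1)}$, and it contains any fixed ball for large $L$. Since $\E_\theta e^{\mathrm iu\cdot X/\sqrt L}=\exp(F(\theta-\mathrm iu/\sqrt L)-F(\theta))$, Lemma \ref{lem F} shows that $\chi(u)\to e^{-u\cdot\Sigma u/2}$, uniformly in $\theta$ and locally uniformly in $u$.

To control large $u$, write $\|\cdot\|$ for the distance to the nearest integer. Then
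\begin{align*}
|\chi(u)|^{-2}=\prod_{a\le TL}\Big(1+\frac{4q_a\sin^2(\pi P_t(a))}{(1-q_a)^2}\Big)\ge\exp\Big(c\sum_{L<a\le2L}\|P_t(a)\|^2\Big),
\end{align*}
because $q_a\ge c$ for $L<a\le2L$ by \eqref{compare}. For $t\in\mathcal F$, the distance from $t$ to $\cL^*$ is $|t|_L=|u|/(2\pi\sqrt L)$. Lemma \ref{lem weyl} therefore yields $|\chi(u)|\le\exp(-c\min(L,|u|^2))$ on $\mathcal F_L$. It follows that $\chi\mathbf 1_{\mathcal F_L}\to e^{-u\cdot\Sigma u/2}$ in $L^1(\R^J)$, uniformly in $\theta$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm fluid}}\label{s34}
We sort the solutions of \eqref{constraint} according to their large parts. From now on, $\mu$ denotes a possibly empty partition with only large parts, and $x_i=\mu_i/L$. Let $W(\mu)$ be the number of solutions whose large parts form $\mu$, so that $p(\bN)=\sum_\mu W(\mu)$. Put
\begin{align*}
\Psi(\theta)=\theta\cdot\overline\bN+F(\theta).
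\end{align*}
For every $\bN\in\cL$ and every $\theta\in U_L$, the definition of $\PP_\theta$ gives
\begin{align}\label{identity}
W(\mu)=e^{\Psi(\theta)-\theta\cdot X(\mu)}\,\PP_\theta\big(X=\overline\bN-X(\mu)\big).
\end{align}
By Proposition \ref{prop llt}, this implies
\begin{align}\label{chernoff}
W(\mu)\le CV_L^{-1}e^{\Psi(\theta)-\theta\cdot X(\mu)}.
\end{align}
We are free to choose $\theta$ depending on $\mu$. We will also use that, for each fixed $b>0$,
\begin{align}\label{tail}
\sum_{\mu\ne\emptyset}e^{-b\sum_ix_i^m}=\prod_{a>TL}\big(1-e^{-b(a/L)^m}\big)^{-1}-1\le e^{-c(\log L)^2}.
\end{align}
Under Assumption \ref{ass} we have $\overline N_j=L\alpha_j+O(L^{-j})$. So Lemma \ref{lem em} gives, whatever the value of $\Delta$,
\begin{align}\label{Zn}
q_J\,\varphi(0)\,V_L^{-1}e^{\Psi(\beta)}\sim\mathcal Z_n .
\end{align}

\begin{proof}[Proof of Theorem \ref{thm fluid}]
Take $\theta=\beta$. Since $\Delta=0$, \eqref{F1} gives $\overline\bN+\nabla F(\beta)=O(1)$. By \eqref{identity}, Proposition \ref{prop llt} and \eqref{Zn}, we have $W(\emptyset)\sim\mathcal Z_n$. By \eqref{chernoff}, \eqref{lowerP} and \eqref{tail}, we have $\sum_{\mu\ne\emptyset}W(\mu)=o(\mathcal Z_n)$.
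\end{proof}

\section{Localization of random partitions}\label{s4}

\subsection{Merging large parts}
For a partition $\mu$ with large parts, put
\begin{align*}
Y=Y(\mu)=\Big(\sum_ix_i^k\Big)^{1/k}.
\end{align*}
Thus $YL$ is the size of a single part with the same $k$-th power sum as $\mu$. The following lemma says that such a part is strictly cheaper than $\mu$.

\begin{lemma}\label{lem merge}
Let $\theta\in\R^J$ and $Q(x)=\sum_{j<k}\theta_jx^j$. Suppose that, for some $b>0$,
\begin{align}\label{hyp}
Q(x)\ge bx^m\quad\text{and}\quad xQ'(x)\le(k-\tfrac12)Q(x)\qquad\text{for all }x\ge T.
\end{align}
Then every $\mu\ne\emptyset$ satisfies
\begin{align*}
\theta\cdot X(\mu)\ge P_\theta(Y)+\frac b{2k}\sum_{i\ge2}x_i^m .
\end{align*}
\end{lemma}

\begin{proof}
Put $\phi(u)=Q(u^{1/k})$. For $u\ge T^k$ we have $\phi'(u)\le(1-\frac1{2k})\phi(u)/u$. In particular, $\phi(u)/u$ is decreasing there. Integrating $\phi'$ from $x_1^k$ to $Y^k$, we get
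\begin{align*}
Q(Y)-Q(x_1)\le\Big(1-\frac1{2k}\Big)\frac{\phi(x_1^k)}{x_1^k}\sum_{i\ge2}x_i^k\le\Big(1-\frac1{2k}\Big)\sum_{i\ge2}Q(x_i).
\end{align*}
Hence $\sum_iQ(x_i)\ge Q(Y)+\frac1{2k}\sum_{i\ge2}Q(x_i)$. Now add $\theta_k\sum_ix_i^k=\theta_kY^k$ to both sides.
\end{proof}

\subsection{The saddle point}
In this subsection and the next two, we suppose that $\Delta>0$ and that Assumption \ref{ass} holds. Put $d=k-k'\ge1$ and $z_0=\Delta^{1/k}$.

\begin{lemma}\label{lem saddle}
The point $(\beta,z_0)$ is a non-degenerate critical point of $S(0,\cdot,\cdot)$, with critical value $M$. As $\ve\to0$, we have $\theta(\ve)=\beta+O(\ve^d)$. If $m<k'$, then moreover
\begin{align}\label{sign}
\theta_{k'}(\ve)=\sigma z_0^{k'}\ve^d+O(\ve^{d+1}).
\end{align}
\end{lemma}

\begin{proof}
The equations for a critical point are
\begin{align}\label{crit}
\alpha_j+\partial_j\hL(\theta)=\ve^{k-j}z^j\quad(j\in J),\qquad\sum_{j\in J}j\,\theta_j\,\ve^{k-j}z^{j-1}=0.
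\end{align}
They hold at $(0,\beta,z_0)$, since $\alpha+\nabla\hL(\beta)=\Delta e_k$ and $\beta_k=0$. The value of $S$ there is $M$. The Hessian in $(\theta,z)$ is
\begin{align*}
\begin{pmatrix}\Sigma&-kz_0^{k-1}e_k\\-kz_0^{k-1}e_k^{\mathsf T}&0\end{pmatrix},
\end{align*}
which is invertible because $\Sigma$ is positive definite. The only positive powers of $\ve$ in \eqref{crit} have exponent at least $d$. So the implicit function theorem gives an analytic branch with $(\theta(\ve),z(\ve))=(\beta,z_0)+O(\ve^d)$.

Suppose that $m<k'$. Then $\theta_{k'}=O(\ve^d)$, and the last equation in \eqref{crit} gives $\theta_k=O(\ve^{d+1})$. The equations with $j<k$ become
\begin{align*}
\Sigma'\,(\theta_j-\beta_j)_{j<k}=z_0^{k'}\ve^de_{k'}+O(\ve^{d+1}),
\end{align*}
and \eqref{sign} follows.
\end{proof}

We now fix
\begin{align*}
\ve=L^{-1/k},\qquad\theta=\theta(\ve),\qquad y=z(\ve)/\ve .
\end{align*}
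Then $y^k\sim\Delta L$ and $|\theta-\beta|=O(L^{-1/k})$. Since $L\ve^k=1$, it follows from \eqref{crit} and \eqref{F1} that
\begin{align}\label{saddle}
\nabla\Psi(\theta)=\bv(y)+O(1),\qquad P_\theta'(y)=0.
\end{align}

We claim that $\theta$ satisfies \eqref{hyp} with $b=\beta_m/2$. We have $\theta_m\to\beta_m>0$, and $\theta_{k'}>0$ by \eqref{sign} if $m<k'$. So a negative coefficient $\theta_j$ with $j<k$ is of one of two types, and for $x\ge T$ it is bounded as follows:
\begin{itemize}
\item if $j<m$, then $|\theta_j|x^j\le CT^{-1}\theta_mx^m$;
\item if $m<j<k'$, then $|\theta_j|\le C\ve^d\le C\theta_{k'}$, so $|\theta_j|x^j\le CT^{-1}\theta_{k'}x^{k'}$.
\end{itemize}
Thus the negative terms of $Q$ are $O(1/T)$ times the sum of the positive ones, uniformly for $x\ge T$. The same is true of
\begin{align*}
(k-\tfrac12)Q(x)-xQ'(x)=\sum_{j<k}(k-\tfrac12-j)\theta_jx^j,
\end{align*}
since the weights $k-\frac12-j$ lie in $[\frac12,k]$. This proves the claim.

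\subsection{A bound for all configurations of large parts}
Put
\begin{align*}
B_L=V_L^{-1}e^{\Psi(\theta)-P_\theta(y)},\qquad D=Y^k-y^k,\qquad\Omega=\min\Big(\frac{D^2}L,\ \frac{|D|}{L^{1/(2k)}}\Big).
\end{align*}

\begin{proposition}\label{prop key}
For every $\mu$,
\begin{align*}
W(\mu)\le CB_L\exp\Big(-c\,\Omega-c\sum_{i\ge2}x_i^m\Big).
\end{align*}
\end{proposition}

\begin{proof}
We may assume that $W(\mu)>0$. Then $Y^k\le\overline N_k\le CL$, so $Y/y$ and $|D|/L$ are bounded.

Step 1. The weight of $\mu$. The polynomial $s\mapsto P_\theta(sy)$ has a critical point at $s=1$, by \eqref{saddle}. Its coefficients $\theta_jy^j$ are $O(\ve L)$, since $y^j=O(\ve L)$ for $j<k$ and $\theta_k=O(\ve)$. As $|s-1|\le|s^k-1|$ for $s\ge0$, we obtain
\begin{align}\label{flat}
|P_\theta(Y)-P_\theta(y)|\le C\ve\,\frac{D^2}L\le CL^{-1/(2k)}\,\Omega .
\end{align}
Together with Lemma \ref{lem merge}, this gives
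\begin{align}\label{weight}
\theta\cdot X(\mu)\ge P_\theta(y)-CL^{-1/(2k)}\Omega+c\sum_{i\ge2}x_i^m-C.
\end{align}
The last constant accounts for the case $\mu=\emptyset$, where $Y=0$ and $P_\theta(0)=O(1)$.

Step 2. Tilting in the last coordinate. For a small constant $\eta\in(0,\frac12)$, let
\begin{align*}
t=\eta\operatorname{sgn}(D)\min\big(|D|/L,\ L^{-1/(2k)}\big).
\end{align*}
Then $\theta+te_k\in U_L$, $tD=\eta\Omega$ and $Lt^2\le\eta^2\Omega$. By \eqref{saddle} and Lemma \ref{lem F},
\begin{align*}
\Psi(\theta+te_k)-(\theta+te_k)\cdot X(\mu)&\le\Psi(\theta)-\theta\cdot X(\mu)-tD+CLt^2+C\\
&\le\Psi(\theta)-\theta\cdot X(\mu)-\tfrac\eta2\,\Omega+C,
\end{align*}
if $\eta$ is small enough. We conclude by applying \eqref{chernoff} at $\theta+te_k$ and using \eqref{weight}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm count} and \ref{thm shape}}

\begin{proof}[Proof of Theorem \ref{thm count}]
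Step 1. There is exactly one large part. If $\mu=\emptyset$, then $|D|\ge cL$, so $W(\emptyset)=o(B_L)$ by Proposition \ref{prop key}. Next, consider all $\mu$ with at least two parts and $W(\mu)>0$. There are at most $N_k^{1/k}\le CL^2$ choices for $\mu_1$. Summing over the other parts with Proposition \ref{prop key} and \eqref{tail}, we see that these $\mu$ contribute at most $CB_LL^2e^{-c(\log L)^2}=o(B_L)$.

Step 2. Summation over the large part. Let $\mu=(a)$, and put
\begin{align*}
h_L=\frac{L^{3/2}}{ky^{k-1}}\sim\frac{L^{\frac12+\frac1k}}{k\Delta^{1-1/k}},\qquad u=\frac{a-Ly}{h_L}.
\end{align*}
We always have $|D|\ge y^{k-1}|a/L-y|=\sqrt L\,|u|/k$. So Proposition \ref{prop key} gives
\begin{align}\label{dominate}
W((a))\le CB_L\,e^{-c\min(u^2,|u|)}.
\end{align}
If $u$ stays bounded, then $\bv(a/L)-\bv(y)=\sqrt L\,(ue_k+o(1))$. In particular $D=O(\sqrt L)$, and $P_\theta(a/L)=P_\theta(y)+o(1)$ by \eqref{flat}. By \eqref{saddle},
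\begin{align*}
\overline\bN-\bv(a/L)+\nabla F(\theta)=-\sqrt L\,(ue_k+o(1)).
\end{align*}
Hence \eqref{identity} and Proposition \ref{prop llt} give, uniformly for bounded $u$,
\begin{align}\label{local}
W((a))=(1+o(1))\,q_J\,\varphi(0)\,B_L\,e^{-u^2/(2\tau^2)}.
\end{align}
The values of $u$ are spaced by $1/h_L\to0$. By Step 1, \eqref{dominate} and \eqref{local},
\begin{align}\label{total}
p(\bN)\sim q_J\,\varphi(0)\,B_L\,h_L\sqrt{2\pi}\,\tau .
\end{align}

Step 3. The exponent. Write $E(\ve)=S(\ve,\theta(\ve),z(\ve))$. By \eqref{F0}, and since $\overline\bN=L\alpha+O(1)$ and $\theta\to\beta$,
\begin{align*}
\Psi(\theta)-P_\theta(y)-\Psi(\beta)=L\big(E(\ve)-M\big)+o(1)=\sum_{i=1}^kc_iL^{1-i/k}+o(1).
\end{align*}
Combining this with \eqref{total} and \eqref{Zn} proves \eqref{main}.

Step 4. The leading correction. Since $(\theta(\ve),z(\ve))$ is a critical point,
\begin{align*}
E'(\ve)=-\sum_{j<k}(k-j)\,\theta_j(\ve)\,\ve^{k-j-1}z(\ve)^j .
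\end{align*}
The terms with $j\le m$ add up to $-(1+o(1))(k-m)\beta_mz_0^m\ve^{k-m-1}$. If $m<k'$, then by Lemma \ref{lem saddle} the remaining terms add up to $-(1+o(1))\,d\,\sigma z_0^{2k'}\ve^{2d-1}$. Integrating in $\ve$ and multiplying by $L$ gives \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm shape}]
The number of large parts was determined in the proofs of Theorems \ref{thm fluid} and \ref{thm count}. The limit \eqref{clt} follows from \eqref{dominate}, \eqref{local} and \eqref{total}.

To prove \eqref{shape}, fix $t,\eta>0$. If $\Delta=0$, put $\theta=\beta$. Let $\mathcal B$ be the set of partitions with only small parts in which the number of parts of size at least $tL$ differs from $L\int_t^\infty f_*$ by more than $\eta L$. Under $\PP_\theta$, this number is a sum of independent geometric variables with ratios $q_a\le e^{-c(a/L)^m}\le e^{-ct^m}$. Its mean is $L\int_t^\infty f_*+o(L)$, by \eqref{compare} and dominated convergence. After centering, its logarithmic moment generating function is at most $CLs^2$ for small $|s|$. So Chernoff's bound gives $\PP_\theta(\mathcal B)\le e^{-cL}$.

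As in \eqref{identity}, at most $e^{\Psi(\theta)-\theta\cdot X(\mu)}\PP_\theta(\mathcal B)$ solutions have large parts $\mu$ and small parts in $\mathcal B$. If $\Delta=0$, we apply this with $\mu=\emptyset$. If $\Delta>0$, we sum it over $\mu=(a)$ with $|u|\le H$, for fixed $H$. In both cases the result is $O(V_Le^{-cL})\,p(\bN)=o(p(\bN))$. The other $\mu$ have total probability tending to zero as $n\to\infty$ and then $H\to\infty$.
\end{proof}

\subsection{The onset of localization}

\begin{proof}[Proof of Theorem \ref{thm onset}]
Put $\rho=R^k/L=R^{m-k}$. Then $L\rho^2=R^m$, and $\rho=o(L^{-1/(2k)})$. Since $\beta_k=0$, Lemma \ref{lem em} gives $\Psi(\beta)=ML+O(\log L)$. By \eqref{F1}, $\nabla\Psi(\beta)=R^k(\delta e_k+o(1))$. Hence, uniformly for bounded $g\in\R^J$,
\begin{align}\label{quad}
\Psi(\beta+\rho g)=ML+R^m\big(\delta g_k+\tfrac12\,g\cdot\Sigma g+o(1)\big).
\end{align}
For a partition $\mu$ with large parts, put $s=(Y/R)^k$. Since all $x_i>T$, we have $X(\mu)=sR^k(e_k+O(1/T))$.

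Step 1. Upper bound. The vector $\beta$ satisfies \eqref{hyp} with $b=\beta_m/2$, because the leading term of $P$ dominates on $[T,\infty)$. So Lemma \ref{lem merge} gives
\begin{align*}
\beta\cdot X(\mu)\ge(1-o(1))\beta_ms^\kappa R^m+c\sum_{i\ge2}x_i^m,
\end{align*}
and this is trivially true for $\mu=\emptyset$ as well. Fix $H$ with $\beta_mH^\kappa>\min\Theta+2$. If $s\le H$, we apply \eqref{chernoff} at $\beta+\rho g$ with $g=(s-\delta)\Sigma^{-1}e_k$. By \eqref{quad},
\begin{align}\label{onset upper}
\log W(\mu)\le ML-(\Theta(s)+o(1))R^m-c\sum_{i\ge2}x_i^m .
\end{align}
If $s>H$, we apply \eqref{chernoff} at $\beta$, and get the same bound with $\min\Theta+1$ in place of $\Theta(s)$. There are at most $CL^2$ choices for $\mu_1$, and the sum over the other parts is bounded by \eqref{tail}. This proves the upper bound on $\log p(\bN)$.

Step 2. Lower bound. Let $s_0$ minimize $\Theta$. Take $\mu=\emptyset$ if $s_0=0$, and $\mu=(\lceil LRs_0^{1/k}\rceil)$ otherwise. By the inverse function theorem, the equation $L\nabla\hL(\theta)=X(\mu)-\overline\bN$ has a solution
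\begin{align*}
\theta=\beta+\rho\big((s_0-\delta)\Sigma^{-1}e_k+o(1)\big)\in U_L .
\end{align*}
For this $\theta$, the probability in \eqref{identity} is at least $c/V_L$, by \eqref{F1} and Proposition \ref{prop llt}. So \eqref{quad} gives $\log W(\mu)=ML-(\Theta(s_0)+o(1))R^m$.

Step 3. The two largest parts. Suppose that the minimizer $s_0$ is unique. Comparing Steps 1 and 2, and using half of the last term of \eqref{onset upper} for the summation, we find that $s\to s_0$ and $R^{-m}\sum_{i\ge2}x_i^m\to0$ in probability. Since $\sum_{i\ge2}x_i^k\le(\sum_{i\ge2}x_i^m)^{k/m}$ and $T=o(R)$, it follows that $(\lambda_1,\lambda_2)/(LR)\to(s_0^{1/k},0)$.

Step 4. The minimizers. For $s>0$,
\begin{align*}
\Theta(s)-\Theta(0)=\frac s{\tau^2}\Big(\frac s2+\tau^2\beta_ms^{\kappa-1}-\delta\Big),
\end{align*}
and $\frac s2+\tau^2\beta_ms^{\kappa-1}$ has minimum $\delta_c$, attained at $s_c$. So $0$ is the unique minimizer if $\delta<\delta_c$, and it is not a minimizer if $\delta>\delta_c$. The derivative $\Theta'$ is strictly convex and tends to $+\infty$ at $0$ and at $\infty$. Also $\Theta'(s_c)=(\delta_c-\delta)/\tau^2$. Hence, for $\delta>\delta_c$, there is exactly one positive local minimizer, and it exceeds $s_c$.
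\end{proof}

\section{Examples}\label{s5}
In both examples $P(x)=bx$ with $b=\pi/\sqrt6$. Then $M=2b$, and
\begin{align*}
\int x^jf_*=\frac{j!\,\zeta(j+1)}{b^{j+1}},\qquad\Sigma_{ij}=\frac{(i+j)!\,\zeta(i+j)}{b^{i+j+1}}.
\end{align*}

\subsection{Two constraints: the sum and the sum of squares}
Let $J=\{1,2\}$ and $\alpha_1=1$. Here $\cL=\{N_1\equiv N_2\bmod2\}$ and $q_J=2$. The critical value of $\alpha_2$ is $\alpha_c=2\zeta(3)/b^3$, and
\begin{align*}
\Sigma_{11}=\frac2b,\qquad\Sigma_{12}=\frac{3\alpha_c}b,\qquad\Sigma_{22}=\frac{48}{5b},\qquad b\tau^2=\frac{48}5-\frac92\alpha_c^2 .
\end{align*}
Suppose that $\Delta=\alpha_2-\alpha_c>0$. To first order in $\ve$, the equations \eqref{crit} for $\gamma=\theta-\beta$ read
\begin{align*}
\gamma_2=-\frac{b\ve}{2\sqrt\Delta},\qquad(\Sigma\gamma)_1=\ve\sqrt\Delta,\qquad z^2=\Delta+(\Sigma\gamma)_2 .
\end{align*}
Solving them and applying Theorems \ref{thm count} and \ref{thm shape}, we obtain the following.

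\begin{proposition}
Let $N_2=(\alpha_c+\Delta)n^{3/2}+O(1)$ with $\Delta>0$ and $N_2\equiv n\bmod2$. The number of partitions of $n$ with $\sum_i\lambda_i^2=N_2$ is asymptotic to
\begin{align*}
\frac1{4\sqrt{3\Delta}\;n^{7/4}}\exp\bigg(2b\sqrt n-b\sqrt\Delta\,n^{1/4}+\frac b\Delta\Big(\frac65-\frac{(2\Delta+3\alpha_c)^2}{16}\Big)\bigg).
\end{align*}
For a uniformly chosen one, $(\lambda_1-\sqrt\Delta\,n^{3/4})/\sqrt n\Rightarrow\mathcal N\big(\frac34\alpha_c-\frac{b\tau^2}{4\Delta},\ \frac{\tau^2}{4\Delta}\big)$.
\end{proposition}

By Theorem \ref{thm onset}, the giant part appears when $N_2-\alpha_cn^{3/2}$ crosses $\frac32(b\tau^2)^{2/3}n^{4/3}$. At that point $\lambda_1/n^{2/3}$ jumps from $0$ to $(b\tau^2)^{1/3}$.

\subsection{Three constraints: a degenerate case}\label{s52}
Let $J=\{1,3,4\}$ and $\alpha=(1,\frac{12}5,\alpha_4)$, with $\Delta=\alpha_4-24\zeta(5)/b^5>0$. Then $m=1$ and $k'=3$, and
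\begin{align*}
\frac1\sigma=\Sigma_{33}-\frac{\Sigma_{13}^2}{\Sigma_{11}}=\frac{20736}{175\,b}.
\end{align*}
The Boltzmann weight of the giant part contributes only a term of order $n^{1/8}$ to $\log p(\bN)$. By \eqref{second}, the deformation of the other parts is more expensive:
\begin{align*}
\log p(\bN)=2b\sqrt n-(1+o(1))\,\frac{175\,b}{41472}\,\Delta^{3/2}n^{1/4}.
\end{align*}

\appendix
\section{Auxiliary lemmas}

For a real polynomial $Q$, put $\varrho(Q)=\big(L^{-1}\sum_{L<a\le2L}\|Q(a)\|^2\big)^{1/2}$. Recall that $\|\cdot\|$ is the distance to the nearest integer, and that $|t|_L^2=\sum_jL^{2j}t_j^2$.

\begin{lemma}\label{lem weyl}
There is $c>0$ such that, for all large $L$ and all $t\in\R^J$,
\begin{align*}
\varrho(P_t)\ge c\min\Big(1,\ \min_{w\in\cL^*}|t-w|_L\Big).
\end{align*}
\end{lemma}

\begin{proof}
Note that $\varrho$ is subadditive, by Minkowski's inequality.

Step 1. Rational approximation. We show by induction on $i$ that there is a positive integer $A_i$ with the following property. If $Q=\sum_{j=0}^it_jx^j$ and $\varrho=\varrho(Q)$ is smaller than a constant depending only on $i$, then $\|A_it_j\|\le C\varrho L^{-j}$ for $0\le j\le i$. For $i=0$ this holds with $A_0=1$.

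Let $i\ge1$ and $H=\lfloor L/(2i)\rfloor$. For integers $1\le h_1,\dots,h_i\le H$ and $L<a\le3L/2$,
\begin{align*}
i!\,t_i\,h_1\cdots h_i=\sum_{I\subset\{1,\dots,i\}}(-1)^{i-|I|}\,Q\Big(a+\sum_{s\in I}h_s\Big).
\end{align*}
Averaging over $a$ and using the Cauchy--Schwarz inequality, we get $\|i!\,t_ih_1\cdots h_i\|\le C\varrho$ for every such choice of $h_1,\dots,h_i$.

If a real number $\vartheta$ satisfies $\|h\vartheta\|\le\eta<\frac14$ for all $1\le h\le H$, then $\|h\vartheta\|=h\|\vartheta\|$ for these $h$ by induction, and so $\|\vartheta\|\le\eta/H$. Applying this to $h_i,\dots,h_1$ in turn gives $\|i!\,t_i\|\le C\varrho L^{-i}$. Therefore the polynomial $i!\,(Q-t_ix^i)$, of degree less than $i$, has $\varrho$-value at most $C\varrho$. The induction hypothesis gives the claim with $A_i=i!\,A_{i-1}$.

Step 2. The approximation lies in $\cL^*$. We may assume that $\varrho=\varrho(P_t)$ is small. By Step 1, there is $w\in A_k^{-1}\Z^J$ with $|t-w|_L\le C\varrho$, and so $\varrho(P_w)\le C\varrho$. The sequence $P_w(a)\bmod1$ has period $A_k$ and takes values in $A_k^{-1}\Z/\Z$. Hence either $w\in\cL^*$ or $\varrho(P_w)\ge c$. The second alternative is impossible for small $\varrho$.
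\end{proof}

\begin{lemma}\label{lem em}
With $K$ as in Definition \ref{def1},
\begin{align*}
F(\beta)=L\int\ell(P)+\log K-\frac{j_*}2\log(2\pi L)+o(1).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{lowerP}, removing the restriction $a\le TL$ changes $F(\beta)$ by $o(1)$. The function $h(x)=\ell(P(x))-j_*\ell(x)$ is smooth on $[0,\infty)$, decays exponentially together with its derivatives, and has $h(0)=-2\log K$. The Euler--Maclaurin formula gives
\begin{align*}
\sum_{a\ge1}h(a/L)=L\int h+\log K+O(1/L).
\end{align*}
It remains to add $j_*$ times the classical expansion of Euler's generating function \cite{hr},
\begin{align*}
\sum_{a\ge1}\ell(a/L)=\frac{\pi^2L}6-\frac12\log(2\pi L)+o(1),
\end{align*}
and to note that $\int\ell=\pi^2/6$.
\end{proof}

\end{document}
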